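# Sharp algebraic connectivity thresholds for rigidity and global rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cioabă, Dewar and Gu proved that a graph with minimum degree $\delta\ge 6k$ and algebraic connectivity $\mu_2>2+\frac{2k-1}{\delta-1}$ has $k$ edge-disjoint spanning subgraphs that are rigid in the plane. We show that the optimal threshold is $1+\frac{2k-1}{\delta}+O(k^2/\delta^2)$. We also determine the exact threshold for global rigidity in every dimension: a graph with $\mu_2>d$ is globally rigid in $\mathbb R^d$ if its minimum degree is at least $6$ for $d=2$, or at least $12d^2(d+2)^2$ for $d\geq3$.

## 1. Introduction

Graphs are finite and simple, and rigidity means generic rigidity. We write *$d$-rigid* for rigid in $\mathbb R^d$, and $\mu_2(G)$ for the second smallest eigenvalue of the Laplacian $L$ of $G$. Throughout, $k\ge1$, $d\ge2$ and $\delta$ are integers.

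### Previous results

For a graph of minimum degree $\delta$, Cioabă, Dewar and Gu [4] proved the following.

* If $\delta\ge6k$ and $\mu_2>2+\frac{2k-1}{\delta-1}$, there are $k$ edge-disjoint spanning $2$-rigid subgraphs.
* If $\delta\ge6$ and $\mu_2>2+\frac2{\delta-1}$, the graph is globally rigid in $\mathbb R^2$.

They left open whether their bounds for rigidity and global rigidity are best possible, and asked how large $\mu_2$ can be for a non-rigid graph. To my knowledge, these are still the best general planar bounds in terms of $\mu_2$ and $\delta$. Refinements for Ramanujan graphs appear in [3].

In higher dimensions, the best general bounds I know come from connectivity, through Fiedler's inequality. Villányi [16] proved that $d(d+1)$-connected graphs are globally rigid in $\mathbb R^d$, so $\mu_2>d(d+1)-1$ suffices. Bai, Bang-Jensen and Yan [1] proved that $kd(d+1)$-connected graphs have $k$ edge-disjoint spanning $d$-rigid subgraphs, so $\mu_2>kd(d+1)-1$ suffices for packing.

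In a different regime, Krivelevich, Lew and Michaeli [12] showed that an $r$-regular graph is $\lfloor c_2r\rfloor$-rigid if its nontrivial adjacency eigenvalues have absolute value at most $c_1r$. Here $c_1,c_2>0$ are small constants. This allows degree linear in $d$, but requires $\mu_2\ge(1-c_1)r$.

### New results

**Theorem 1.** *Let $\delta\ge6k$.*

*(a) Every graph with minimum degree at least $\delta$ and*
$$\mu_2>1+\frac{2k-1}{\delta}+\frac{24k^2}{\delta^2}$$
*has $k$ edge-disjoint spanning $2$-rigid subgraphs.*

*(b) Some graph with minimum degree $\delta$ and $\mu_2>1+\frac{2k-1}{\delta+2}$ does not have $k$ such subgraphs.*

The bound in (a) is at most $2-\frac1{6k}$, so it improves the bound of [4] for every admissible $k$ and $\delta$. By (b), both the constant $1$ and the coefficient $2k-1$ are optimal.

**Theorem 2.** *Put $\delta_2=6$ and $\delta_d=12d^2(d+2)^2$ for $d\ge3$. Every graph with minimum degree at least $\delta_d$ and $\mu_2>d$ is globally rigid in $\mathbb R^d$.*

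**Theorem 3.** *Put $q=d(d+2)$ and $Q=q\max\{q,k\}$, and let $\delta\ge12Q$. Every graph with minimum degree at least $\delta$ and*
$$\mu_2\ge d-\frac12+\frac{5Q}{\delta}$$
*has $k$ edge-disjoint spanning $d$-rigid subgraphs.*

The union of two large cliques sharing $j$ vertices has $\mu_2=j$. It is not globally rigid in $\mathbb R^d$ when $j=d$, and not $d$-rigid when $j=d-1$. Hence the eigenvalue bound in Theorem 2 is best possible, however large the minimum degree is. The constant $d-\frac12$ in Theorem 3 is within $\frac12$ of optimal.

The paper [4] also gives a criterion involving $\mu_2(G-Z)$ for all $|Z|\le2$. That criterion forces $3$-connectivity, so it does not imply Theorem 1(a). We do not claim the reverse implication.

## 2. Tools and notation

Let $r_d$ be the rank function of the generic $d$-dimensional rigidity matroid, and put $D=\binom{d+1}2$. A graph on $n\ge d$ vertices has rank at most $dn-D$, with equality exactly when it is $d$-rigid. A pair $x,y$ is *linked* if adding $xy$ does not increase the rank.

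We use two standard facts (see [16, §2]). First, the union of two cliques sharing at least $d$ vertices is $d$-rigid. Second, independence is preserved by adding a vertex of degree at most $d$, and by *1-extension*: deleting an edge $xy$ and adding a vertex of degree $d+1$ adjacent to $x$ and $y$.

We also use the following results.

**(T1)** (Fiedler [8].) Adding edges does not decrease $\mu_2$. A non-complete graph has vertex connectivity at least $\mu_2$.

**(T2)** (Matroid union; Edmonds [6].) If $G=(V,E)$ has $n\ge d$ vertices and does not have $k$ edge-disjoint spanning $d$-rigid subgraphs, then $|F|+k\,r_d(E\setminus F)<k(dn-D)$ for some $F\subseteq E$.

**(T3)** (Lovász–Yemini [15].) The rank $r_2(E)$ is the minimum of $\sum_X(2|X|-3)$ over families of vertex sets of size at least two such that every edge of $E$ lies inside a member.

**(T4)** (Connelly [5], Jackson–Jordán [9].) If $G$ is $3$-connected and $G-e$ is $2$-rigid for every edge $e$, then $G$ is globally rigid in $\mathbb R^2$.

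**(T5)** (Lovász [14].) Let $U_1,\dots,U_b$ be nonzero subspaces of $\mathbb R^m$, and let $h\in\mathbb R^m$ be generic over a field of definition of these subspaces. Then
$$\dim\sum_i(U_i\cap h^\perp)=\min_{\Pi}\sum_{I\in\Pi}\Big(\dim\sum_{i\in I}U_i-1\Big),$$
where $\Pi$ ranges over the partitions of $\{1,\dots,b\}$.

**(T6)** (Jordán–Villányi [11]; see also [16, §2.2].) Suppose that $x,y\in Y$ are linked in $G[Y]$ and are joined in $G$ by a path with no internal vertex in $Y$. If $G+xy$ is globally rigid in $\mathbb R^d$, then so is $G$.

For a family $\mathcal B$ of vertex sets, let $V(\mathcal B)$ be its union and $m(v)$ the number of members containing $v$. Put
$$P(\mathcal B)=\sum_{X\in\mathcal B}|X|-|V(\mathcal B)|=\sum_{v\in V(\mathcal B)}(m(v)-1).$$
A nonempty family is *connected* if its intersection graph is connected. In that case $P(\mathcal B)\ge|\mathcal B|-1$. For a function $w$ on vertices, $w(A)$ denotes $\sum_{v\in A}w(v)$.

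## 3. The plane

Let $G=(V,E)$ have $n$ vertices and minimum degree at least $\delta\ge6k$. We shall turn an obstruction to packing into two disjointly supported test vectors for $L$.

### 3.1 Covers and pieces

A *cover* consists of a set $F\subseteq E$ and a family $\mathcal X$ of vertex sets of size at least three, such that each edge outside $F$ lies inside a member of $\mathcal X$. Its *value* is $|F|+k\sum_{X\in\mathcal X}(2|X|-3)$.

If $G$ does not have $k$ edge-disjoint spanning $2$-rigid subgraphs, it has a cover of value less than $k(2n-3)$. This follows from (T2) and (T3), after moving edges covered by two-element sets into $F$.

Fix a cover. Call $X\in\mathcal X$ a *body* if $|X|>\delta$, and *small* otherwise. Let $\mathcal B$ be the family of bodies, and put $B=|\mathcal B|$, $W=V(\mathcal B)$ and $P=P(\mathcal B)$. Let $f(v)$ be the number of edges of $F$ at $v$, and define
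$$\omega(s)=4k-\frac{6k}s,\qquad w(v)=f(v)+\sum_{X\ni v,\ X\text{ small}}\omega(|X|).$$
Note that $\omega(s)\ge2k$ for $s\ge3$.

As in [15], every $v\notin W$ has $w(v)\ge4k$. This is clear if $v$ lies in no small set or in at least two. If it lies in exactly one, of size $s$, then $f(v)\ge\delta+1-s\ge\delta/s\ge6k/s$.

Twice the value of the cover is therefore
$$w(V)+4k(|W|+P)-6kB\ \ge\ w(W)+4kn+4kP-6kB.$$
So a cover of value less than $k(2n-3)$ satisfies
$$w(W)<2k(3B-2P-3).\tag{1}$$
A cover of value at most $k(2n-3)$ satisfies the corresponding weak inequality.

For $A\subseteq W$, put
$$\varphi(A)=|A|-\sum_{X\in\mathcal B,\ X\cap A\ne\emptyset}(|X|-2).$$
A nonempty set $A\subseteq W$ is a *piece* if each body meeting $A$ has at most one vertex outside $A$, and the traces $X\cap A$ of these bodies form a connected family.

For a piece $A$, let $a$ be the number of bodies meeting it and $z$ the number contained in it. Define $c$ by
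$$\sum_{X\in\mathcal B}|X\cap A|=|A|+a-1+c.$$
Connectedness gives $c\ge0$, and direct substitution gives
$$\varphi(A)=1+z-c,\qquad |A|\ge a(\delta-1)+1+z-c.\tag{2}$$

A *component* is the union $C$ of a maximal connected subfamily of $\mathcal B$. It is a piece with $z=a$. Put $\psi(C)=a+2-2c$. The sum of $\psi(C)$ over all components is $3B-2P$.

The next lemma is a weighted relative of the theorems on matching cuts and stable cuts in sparse graphs [2, 7].

**Lemma 4.** *Let $w:W\to\mathbb R_{\ge0}$ be any function satisfying (1), and put $g(A)=2k\varphi(A)-w(A)$. Then one of the following holds.*

*(i) Two distinct components $C$ satisfy $w(C)<2k\psi(C)$.*

*(ii) There are disjoint pieces $A_1,\dots,A_t$, with $t\ge2$, such that every $g(A_i)>0$ and $\sum_i g(A_i)>2k$.*

*Proof.* By (1), $\sum_C(2k\psi(C)-w(C))>6k$. If (i) fails, a single term exceeds $6k$. Restricting to that component, we may assume that $\mathcal B$ is connected and satisfies (1).

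For $\mathcal A\subseteq\mathcal B$, let $I(\mathcal A)=W\setminus V(\mathcal B\setminus\mathcal A)$. Only bodies in $\mathcal A$ meet this set, and
$$|I(\mathcal A)|=\sum_{X\in\mathcal A}|X|-P+P(\mathcal B\setminus\mathcal A).$$
If $\mathcal B\setminus\mathcal A$ is connected, it follows that
$$\varphi(I(\mathcal A))\ge2|\mathcal A|-P+P(\mathcal B\setminus\mathcal A)\ge|\mathcal A|+B-1-P.$$
Hence, if $\mathcal A,\mathcal C$ are disjoint subfamilies with connected complements, (1) gives
$$g(I(\mathcal A))+g(I(\mathcal C))>2k\big(|\mathcal A|+|\mathcal C|-B+1\big).\tag{3}$$

Call $\mathcal A$ *good* if some subset of $I(\mathcal A)$ has $g>0$. Consider $\mathcal B$ itself, together with all good connected subfamilies that have a nonempty connected complement. Choose an inclusion-minimal member $\mathcal A$ of this collection, and put $\mathcal C=\mathcal B\setminus\mathcal A$. Choose $Z\in\mathcal A$ meeting $V(\mathcal C)$, or any $Z\in\mathcal A$ if $\mathcal C$ is empty.

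Each maximal connected subfamily of $\mathcal A\setminus\{Z\}$ has a connected complement in $\mathcal B$, so by minimality it is not good. The function $g$ is additive over sets that meet no common body. Thus $\mathcal A\setminus\{Z\}$ is not good.

Applying (3) to $\mathcal A\setminus\{Z\}$ and $\mathcal C$ now shows that $\mathcal C$ is good. In particular $\mathcal C\ne\emptyset$, so $\mathcal A$ is good and $\mathcal C$ is connected. Applying (3) to $\mathcal A$ and $\mathcal C$ gives $g(I(\mathcal A))+g(I(\mathcal C))>2k$.

In each of the disjoint sets $I(\mathcal A)$ and $I(\mathcal C)$, choose a subset that maximizes $g$ and is inclusion-minimal subject to this. Both maxima are positive, and their sum exceeds $2k$.

Let $A$ be either chosen subset. If a body $X$ met $A$ and had two vertices outside $A$, deleting $X\cap A$ would not decrease $g$, contrary to minimality. So $A$ splits into pieces according to the connected components of its traces. By additivity and minimality, each of these pieces has $g>0$. This proves (ii). ∎

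### 3.2 Test vectors

Put
$$\varepsilon=\frac{2k-1}\delta+\frac{24k^2}{\delta^2},\qquad \mu=1+\varepsilon,\qquad \theta=\max\Big\{2,\,1+\frac\delta{12k}\Big\},\qquad \theta'=\frac\theta{\theta-1}.$$
Then
$$\frac1{\delta-1}\le\varepsilon<1,\qquad \mu\delta\ge12k-1,\qquad (2k-1)\theta'\le\varepsilon\delta.\tag{4}$$
The bound on $\mu\delta$ is equivalent to $(\delta-6k)(\delta-4k)\ge0$. The last bound follows from $\theta'\le1+12k/\delta$.

For $t\ge1$ and $x\in\mathbb R^V$, define
$$\rho_t(v)=tf(v)+\sum_{X\ni v,\ X\text{ small}}|X|,$$
$$\mathcal E_t(x)=\sum_{X\in\mathcal B}\ \sum_{\{u,v\}\subseteq X}(x_u-x_v)^2+\sum_v\rho_t(v)x_v^2.$$
A piece is *$t$-light* if it supports a nonzero, nonnegative vector $x$ with $\mathcal E_t(x)\le\mu\|x\|^2$.

**Lemma 5.** *If disjoint pieces $A,A'$ are respectively $t$-light and $t'$-light, where $1/t+1/t'\le1$, then $\mu_2(G)\le\mu$.*

*Proof.* Let $x,x'$ be the witnessing vectors, and put $y=\alpha x+\beta x'$. We bound the contributions to $y^TLy$.

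No body meets both pieces. The edges inside a small set $X$ contribute at most $|X|\sum_{v\in X}y_v^2$. An edge $uv\in F$ with $u\in A$ and $v\in A'$ contributes at most $ty_u^2+t'y_v^2$, by Cauchy–Schwarz. Every other edge $uv\in F$ has $y_uy_v\ge0$, so it contributes at most $y_u^2+y_v^2$. Therefore
$$y^TLy\le\alpha^2\mathcal E_t(x)+\beta^2\mathcal E_{t'}(x')\le\mu\|y\|^2.$$
This holds on a two-dimensional space, so $\mu_2(G)\le\mu$. ∎

For a piece $A$, the bodies contribute to $\mathcal E_t(\mathbf 1_A)$ exactly
$$\sum_{X\in\mathcal B,\ X\not\subseteq A}|X\cap A|\le|A|+a-1+c-z(\delta+1).$$
By (2) and (4), $\varepsilon|A|\ge\varepsilon\delta+a-1-c$. Hence
$$\mathcal E_t(\mathbf 1_A)-\mu|A|\le\rho_t(A)-z(\delta+1)-\varepsilon\delta+2c.\tag{5}$$

**Lemma 6.** *The following pieces are $\theta$-light:*

*(a) every piece $A$ with $z\ge1$ and $w(A)\le2k\varphi(A)$;*

*(b) every component $C$ with $w(C)\le2k\psi(C)$.*

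*Proof.* Put $\lambda=\max\{4k,\delta^2/(2\delta-3)\}$, so that $4\le\lambda\le\delta$. We have $2k\theta\le\lambda$, since $2k+\delta/6\le\delta/2$. Also, $2ks/\omega(s)=s^2/(2s-3)$ is increasing for $s\ge3$. Thus
$$\rho_\theta(v)\le\frac{\lambda}{2k}\,w(v)\quad\text{for every }v.$$
Moreover $2\lambda\le\mu\delta+\frac12$. Indeed, $8k\le\mu\delta$ by (4), and
$$\frac{2\delta^2}{2\delta-3}=\delta+\frac32+\frac9{4\delta-6}\le\delta+\frac32+\frac{24}\delta\le\mu\delta+\frac12.$$

(a) We have
$$\rho_\theta(A)\le\lambda(1+z-c)\le2\lambda+(z-1)\delta-2c\le z\delta+\varepsilon\delta+\tfrac12-2c.$$
Now apply (5).

(b) If $a\ge2$, then by (2),
$$\mathcal E_\theta(\mathbf 1_C)=\rho_\theta(C)\le\lambda(a+2-2c)\le\mu(a\delta+1-c)\le\mu|C|.$$
So let $a=1$. Then $C$ is a body disjoint from all other bodies, and $w(C)\le6k$. For $3\le s\le6k$ we have $s^2-8ks+12k\le0$, and hence $s\le2\omega(s)\le\theta\omega(s)$.

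If $C$ meets no small set of size greater than $6k$, it follows that
$$\mathcal E_\theta(\mathbf 1_C)\le6k\theta\le\max\{12k,\delta\}\le\mu(\delta+1)\le\mu|C|.$$

Otherwise, some $v\in C$ lies in a small set of size greater than $6k$. This incidence contributes more than $4k-1$ to $w(C)$. The remaining weight is less than $2k+1\le4k-1$, so there is no second such incidence. Let $x$ equal $\frac12$ at $v$, $1$ on $C\setminus\{v\}$, and $0$ elsewhere. Then
$$\mathcal E_\theta(x)\le\frac{|C|-1}4+\frac\delta4+(2k+1)\theta.$$
Since $\|x\|^2\ge|C|-1\ge\delta$, we obtain
$$\mu\|x\|^2-\mathcal E_\theta(x)\ge\frac\delta2+\varepsilon\delta-(2k+1)\theta.$$
If $\theta=2$, the right side is at least $(8k-1)-(4k+2)>0$, because $\delta/2+24k^2/\delta\ge6k$. If $\theta>2$, then $\theta\le\delta/(6k)$, so $(2k+1)\theta\le\delta/2$. In both cases $C$ is $\theta$-light. ∎

### 3.3 Proof of Theorem 1(a)

Suppose that $\mu_2(G)>\mu$ but the packing does not exist. Take a cover satisfying (1) and apply Lemma 4. Since $\theta\ge2$, Lemmas 5 and 6(b) exclude outcome (i). Let $A_1,\dots,A_t$ be the pieces in outcome (ii), and put $g_i=g(A_i)$.

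Suppose that $A_i$ has $z=0$. Since $g_i>0$, (2) gives $c=0$, $\varphi(A_i)=1$ and $w(A_i)<2k$. So $A_i$ meets no small set, $g_i$ is an integer, and
$$f(A_i)=2k-g_i\le2k-1.$$
By (4) and (5), $A_i$ is $\theta'$-light.

If $A_i$ has $z\ge1$, it is $\theta$-light by Lemma 6(a), and hence also $\theta'$-light. Since $t\ge2$ and $1/\theta+1/\theta'=1$, Lemma 5 shows that every $A_i$ must have $z=0$.

We finish with the argument used in [13] and [4]. Assume that $g_1$ is the largest $g_i$. By (5),
$$b_i:=\mathbf 1_{A_i}^T(\mu I-L)\mathbf 1_{A_i}\ge\mu|A_i|-\mathcal E_1(\mathbf 1_{A_i})\ge\varepsilon\delta-f(A_i)>g_i-1\ge0.$$
For $i\ge2$, let $e_i$ be the number of edges between $A_1$ and $A_i$. On the span of $\mathbf 1_{A_1}$ and $\mathbf 1_{A_i}$, the form $\mu I-L$ has matrix
$$\begin{pmatrix}b_1&e_i\\e_i&b_i\end{pmatrix}.$$
This matrix is not positive semidefinite, since $\mu_2(G)>\mu$. Thus $e_i^2>b_1b_i\ge(g_i-1)^2$, and so $e_i\ge g_i$. All these edges belong to $F$. Therefore
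$$\sum_{i\ge2}g_i\le f(A_1)=2k-g_1,$$
contradicting $\sum_i g_i>2k$. ∎

### 3.4 Proof of Theorem 2 for $d=2$

Take $k=1$ and $\delta=6$, so that $\mu=11/6$, $\varepsilon\delta=5$ and $\theta=2$. By (T1), $G$ is $3$-connected. By (T4), it suffices to show that $G-e$ is $2$-rigid for every edge $e$.

Suppose that $G-e$ is not. Take a cover of $G-e$ of value at most $2n-4$, and add $e$ to $F$. This gives a cover of $G$ with $F\ne\emptyset$ that satisfies the weak form of (1). In particular $W\ne\emptyset$. Also $w(W)>0$: if $W=V$ this follows from $F\ne\emptyset$, and otherwise some edge leaves $W$.

We may therefore apply Lemma 4 to $(1-\eta)w$, for small $\eta>0$. There are finitely many vertex sets, so for sufficiently small $\eta$ we obtain one of the following:

* two components with $w(C)\le2\psi(C)$;
* two disjoint pieces with $\varphi(A)>0$ and $w(A)\le2\varphi(A)$.

These sets are $2$-light. For components and for pieces with $z\ge1$, this is Lemma 6. A piece with $z=0$ has $c=0$ and $w(A)\le2$. All small sets have size at most $6$, so $\rho_2(A)\le2w(A)\le4$, and (5) applies.

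Lemma 5 now gives $\mu_2(G)\le11/6$, a contradiction. ∎

### 3.5 Proof of Theorem 1(b)

Put $\ell=2k-1$, $\tau=\ell/(\delta+2)$ and $s=\lceil\delta/\tau\rceil-\delta$. Since $\tau<1/3$, we have $s>2\delta$.

Take cliques $X_1,X_2,X_3$ of sizes $\delta+1,s,\delta+1$, with
$$X_1\cap X_2=\{u\},\qquad X_2\cap X_3=\{v\},\qquad X_1\cap X_3=\emptyset.$$
Add a matching of $\ell$ edges between $X_1\setminus\{u\}$ and $X_3\setminus\{v\}$. The resulting graph has minimum degree $\delta$. A union of $k$ independent sets of its planar rigidity matroid has at most
$$\ell+k\sum_i(2|X_i|-3)=k(2n-3)-1$$
edges. So the packing does not exist.

Consider the involution that exchanges $X_1$ and $X_3$, swaps the ends of each matching edge, and fixes $X_2\setminus\{u,v\}$ pointwise. We bound $L$ on its two eigenspaces.

*Antisymmetric vectors.* These are determined by their values on $X_1$. There $L$ acts as $\operatorname{diag}(\delta+1+\pi)-J$, where $J$ is the all-ones matrix, and $\pi$ equals $s$ at $u$, $2$ at the matched vertices, and $0$ elsewhere. By Cauchy–Schwarz, all eigenvalues exceed $1+\tau$ if $\sum_{x\in X_1}(\delta-\tau+\pi(x))^{-1}<1$. This holds because
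$$\sum_{x\in X_1}\frac{\delta-\tau}{\delta-\tau+\pi(x)}
=\delta-\frac{2\ell}{\delta+2-\tau}+\frac{\delta-\tau}{\delta+s-\tau}
<\delta-2\tau+\frac\delta{\delta+s}\le\delta-\tau.$$

*Symmetric vectors.* The matching contributes nothing. Consider the classes $X_1\setminus\{u\}$, $X_3\setminus\{v\}$ and $X_2\setminus\{u,v\}$. Vectors that vanish at $u,v$ and sum to zero on each class give eigenvalues $\delta+1$ and $s$. On symmetric vectors constant on each class, $L$ acts as
$$\begin{pmatrix}1&-1&0\\-\delta&\delta+s-2&2-s\\0&-2&2\end{pmatrix}.$$
Its eigenvalues are $0$ and the two numbers $1+t$ with $t^2-(\delta+s-1)t+\delta=0$. Both roots satisfy $t\ge\delta/(\delta+s-1)>\tau$.

Thus $\mu_2>1+\tau$. ∎

## 4. Three lemmas in arbitrary dimension

The first lemma bounds $P(\mathcal B)$ from below using $\mu_2$. The second bounds it from above using non-rigidity. The third controls the edges outside large cliques.

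### 4.1 A trace inequality

**Lemma 7.** *Let $G$ have minimum degree at least $\delta$, and let $0<\mu\le\min\{\mu_2(G),\delta\}$. Let $\mathcal B$ be a family of $N+1\geq1$ vertex sets, each of size greater than $\mu$. Let $F$ be the set of edges lying inside no member of $\mathcal B$. Then*
$$P(\mathcal B)\ge\mu N-\frac{\mu^2N+4|F|}{\delta+1}.$$

*Proof.* Let $f(v)$ be the degree of $v$ in $F$, and let $M$ be the vertex–set incidence matrix of $\mathcal B$. Let $\Lambda$ be diagonal with entries
$$\Lambda_v=\sum_{X\ni v}|X|+2f(v)-\mu\ \ge\ \delta+1-\mu.$$
The Laplacian of a clique $X$ is $|X|I-J$, and that of $F$ is at most $2\operatorname{diag}(f)$. Hence $L-\mu I\preceq\Lambda-MM^T$, so $\Lambda-MM^T$ has at most one negative eigenvalue.

The same is true of $I-M^T\Lambda^{-1}M$, because $\Lambda^{-1/2}MM^T\Lambda^{-1/2}$ and $M^T\Lambda^{-1}M$ have the same nonzero eigenvalues. Put $s_X=|X|-\mu$ and $S=\operatorname{diag}(s_X)$. Then
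$$Y=S^{1/2}(I-M^T\Lambda^{-1}M)S^{1/2}$$
also has at most one negative eigenvalue.

For $v\in V(\mathcal B)$, we have
$$\sum_{X\ni v}s_X=\Lambda_v-2f(v)-(m(v)-1)\mu\le\Lambda_v.$$
By Cauchy–Schwarz,
$$y^TYy=\sum_Xs_Xy_X^2-\sum_v\frac{\big(\sum_{X\ni v}\sqrt{s_X}\,y_X\big)^2}{\Lambda_v}\ge\sum_X(s_X-|X|)y_X^2=-\mu\|y\|^2.$$
So $\operatorname{tr}Y\ge-\mu$. On the other hand, with $P=P(\mathcal B)$,
$$\operatorname{tr}Y=P-\mu(N+1)+\sum_{v\in V(\mathcal B)}\frac{2f(v)+(m(v)-1)\mu}{\Lambda_v}\le P-\mu(N+1)+\frac{4|F|+\mu P}{\delta+1-\mu}.$$
Together these give $(\delta+1)P+4|F|\ge\mu N(\delta+1-\mu)$, as required. ∎

### 4.2 Unions of cliques

We extend the truncation argument of Lovász and Yemini [15] by treating two coordinates at a time.

**Lemma 8.** *Let $\mathcal B$ consist of $N+1\ge2$ cliques, each with at least $d+1$ vertices. Suppose that no union of two or more of these complete graphs is $d$-rigid. Then*
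$$2P(\mathcal B)\le(2d-1)N-1.$$

*Proof.* For a nonempty subfamily $\mathcal C$, put $\beta(\mathcal C)=2|V(\mathcal C)|-2d+1$. If the conclusion fails, then $\sum_{X\in\mathcal B}\beta(\{X\})\ge\beta(\mathcal B)$. Replace $\mathcal B$ by a minimal subfamily with at least two members that satisfies this inequality. By minimality, every partition $\Pi$ of $\mathcal B$ satisfies
$$\sum_{\mathcal C\in\Pi}\beta(\mathcal C)\ge\beta(\mathcal B).\tag{6}$$
We show that the union of $\mathcal B$ is $d$-rigid.

Let $V=V(\mathcal B)$, and let $p_1,\dots,p_d\in\mathbb R^V$ be the coordinate vectors of a generic realization $p$. For $1\le j\le d-1$ and $X\subseteq V$, let $A_j(X)$ be the space of vectors supported on $X$ and orthogonal to $\mathbf 1,p_1,\dots,p_{j-1}$. We claim that every nonempty $\mathcal A\subseteq\mathcal B$ satisfies
$$\dim\sum_{X\in\mathcal A}A_j(X)\ge\min_\Pi\sum_{\mathcal C\in\Pi}\big(|V(\mathcal C)|-j\big),\tag{7}$$
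where $\Pi$ ranges over the partitions of $\mathcal A$.

For $j=1$, use the partition into maximal connected subfamilies. To pass from $j$ to $j+1$, apply (T5) with $h=p_j$, and then apply (7) within each part of a minimizing partition. This yields a refined partition. Subtracting $1$ for every refined part, instead of once for each original part, only lowers the bound. This proves (7).

Now put $U(X)=A_{d-1}(X)\oplus A_{d-1}(X)$ and $h=(p_d,-p_{d-1})$. The vector $h$ is generic over the field defining these spaces. The same refinement argument, using (T5), (7) and then (6), gives
$$\dim\sum_{X\in\mathcal B}\big(U(X)\cap h^\perp\big)\ge\min_\Pi\sum_{\mathcal C\in\Pi}\beta(\mathcal C)=\beta(\mathcal B)=\dim\big(U(V)\cap h^\perp\big).$$
So the spaces $U(X)\cap h^\perp$ span $U(V)\cap h^\perp$.

Let $u=(u_1,\dots,u_d)$ be an infinitesimal motion of the union. On each clique $X$, it has the form $S_Xp+t_X$ with $S_X$ skew-symmetric. Hence $(u_{d-1},u_d)$ is orthogonal to every $U(X)\cap h^\perp$, and therefore to $U(V)\cap h^\perp$. This means that
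$$(u_{d-1},u_d)\in\operatorname{span}(\mathbf 1,p_1,\dots,p_{d-2})^{\oplus2}+\mathbb R\,(p_d,-p_{d-1}).$$
The same argument applies to every pair of coordinates. Since $\mathbf 1,p_1,\dots,p_d$ are linearly independent, it follows that $u=Sp+t$ on all of $V$, with $S$ skew-symmetric. The union is therefore $d$-rigid, a contradiction. ∎

### 4.3 Edges outside large cliques

A vertex is *simplicial* if its neighbourhood is a clique. Call a graph $H$ *closed* if it has the following two properties.

**(C1)** If two cliques share at least $d$ vertices, the union of their vertex sets is a clique.

**(C2)** Non-adjacent neighbours of a vertex $v$ are not linked in $H-v$.

Both properties pass to induced subgraphs. Recall that $q=d(d+2)$ and $Q=q\max\{q,k\}$. From now on, a *body* of $H$ is a maximal clique with at least $q$ vertices.

**Lemma 9.** *Let $H$ be a closed graph on $n$ vertices, and let $F_0$ be a set of edges on the same vertex set. Suppose that $H+F_0$ has minimum degree at least $12Q$ and that*
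$$|F_0|+k\,r_d(H)\le k(dn-D).\tag{8}$$
*Let $H$ have $N+1$ bodies. Then at most $QN$ edges of $H+F_0$ lie inside no body. Moreover, $N\ge1$ if (8) is strict or if $H$ has a non-simplicial vertex.*

*Proof.* We use Villányi's random ordering method [16], developed further in [10].

*Step 1: rank contributions.* Add the vertices of $H$ in uniformly random order. Let $\operatorname{rc}(v)\ge0$ be the expected increase in the rank of the induced subgraph when $v$ is added. Then $\sum_v\operatorname{rc}(v)=r_d(H)$.

Let $v$ have degree $t\ge d+1$. The number $i$ of its earlier neighbours is uniform on $\{0,\dots,t\}$, and the rank increases by at least $\min\{i,d\}$. Hence
$$\operatorname{rc}(v)\ge d-\frac D{t+1}.\tag{9}$$
If $i\ge d+1$ and two earlier neighbours $x,y$ are non-adjacent, the increase is at least $d+1$. Indeed, by (C2) we may add $xy$ to a basis of the earlier graph and then perform a 1-extension.

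Suppose that $v$ is non-simplicial. By (C1), a clique of $j\ge d-1$ neighbours of $v$, together with $v$, lies in a unique maximal clique. That maximal clique misses some neighbour of $v$. So a further random neighbour extends the clique with probability at most $(t-j-1)/(t-j)$.

Multiplying over $j=d-1,\dots,i-1$, a random $i$-set of neighbours is a clique with probability at most $(t-i)/(t-d+1)$. Thus a non-simplicial vertex satisfies
$$\operatorname{rc}(v)\ge d-\frac D{t+1}+\frac1{t+1}\sum_{i=d+1}^t\frac{i-d+1}{t-d+1}\ge d+\frac12-\frac q{2(t+1)}.\tag{10}$$

*Step 2: few exceptional vertices.* Let $f_0(v)$ be the degree of $v$ in $F_0$. Let $U$ consist of the non-simplicial vertices of $H$ and the vertices with $f_0(v)\ge4k(d+1)$.

If $f_0(v)<4k(d+1)$, then $\deg_H(v)\ge8Q\ge q(d+2)$. Using (10) for such vertices of $U$, and $\operatorname{rc}(v)\geq0$ for the others, we get
$$k\operatorname{rc}(v)+f_0(v)/4\ge k(d+D/q)\qquad(v\in U).$$
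For $v\notin U$, the closed neighbourhood of $v$ is a body $X$, and (9) gives $\operatorname{rc}(v)\ge d-D/|X|$. Summing over all vertices,
$$k\,r_d(H)+|F_0|/2\ge kdn+kD|U|/q-kD(N+1).$$
Combining this with (8), we obtain
$$\frac{|U|}q+\frac{|F_0|}{2kD}\le N.\tag{11}$$
This inequality is strict if (8) is strict. The last assertion of the lemma follows.

*Step 3: few edges.* Every nonempty induced subgraph $H[Y]$ has a vertex that is simplicial in $H[Y]$ or has degree less than $q-1$ there. Otherwise (10), applied to $H[Y]$, would give $r_d(H[Y])\ge d|Y|$.

At a simplicial vertex of degree at least $q-1$, all edges of $H[Y]$ lie in a body of $H$. So in either case, some vertex meets fewer than $q$ edges of $H[Y]$ that lie in no body.

Every edge of $H$ lying in no body has both ends in $U$. Deleting the vertices of $H[U]$ one at a time shows that there are at most $q|U|$ such edges. Finally, (11) gives
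$$q|U|+|F_0|\le\max\{q^2,2kD\}\,N\le QN.\qquad∎$$

## 5. Proofs in arbitrary dimension

### 5.1 Proof of Theorem 3

Suppose that the packing does not exist. By (T2), some $F_0\subseteq E$ satisfies $|F_0|+k\,r_d(E\setminus F_0)<k(dn-D)$.

Let $H$ be obtained from $G-F_0$ by adding all linked pairs as edges. Then $H$ is closed, $G\subseteq H+F_0$, and (8) is strict. By Lemma 9, the family $\mathcal B$ of bodies has $N+1\ge2$ members, and at most $QN$ edges of $G$ lie in no body.

Every $d$-rigid subgraph of $H$ spans a clique, so no union of two or more bodies is $d$-rigid. Lemma 8 gives $P(\mathcal B)<(d-\frac12)N$.

Apply Lemma 7 with $\mu=d-\frac12+5Q/\delta<d$. It gives
$$\mu<d-\frac12+\frac{d^2+4Q}{\delta+1}<\mu,$$
a contradiction. ∎

### 5.2 Proof of Theorem 2 for $d\ge3$

Put $\delta=12q^2$, and suppose that $G=(V,E)$ is a counterexample. Adding edges preserves the hypotheses, so we may assume that $G$ is edge-maximal subject to not being globally rigid. By (T1), $G$ is $(d+1)$-connected. Maximality and (T6) give:

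> $(*)$ If $x,y\in Y$ are linked in $G[Y]$ and are joined by a path with no internal vertex in $Y$, then $xy\in E$.

Also, every globally rigid induced subgraph is complete, since adding an edge inside it does not change the frameworks equivalent to a generic one.

Let $U$ be the set of non-simplicial vertices. It is nonempty, since $G$ is connected and not complete.

**Claim 1.** *$G$ is closed.*

Property (C2) follows from $(*)$ with $Y=V\setminus\{v\}$.

The union of two cliques sharing at least $d+1$ vertices is globally rigid. So distinct maximal cliques $K,K'$ share at most $d$ vertices. Suppose that they share exactly $d$. Then $G[K\cup K']$ is $d$-rigid.

A shortest path from $K\setminus K'$ to $K'\setminus K$ in $G-(K\cap K')$ has no internal vertex in $K\cup K'$. By $(*)$, its ends $x,y$ are adjacent. A maximal clique containing $(K\cap K')\cup\{x,y\}$ then shares at least $d+1$ vertices with each of $K$ and $K'$, so it equals both. This contradiction proves (C1).

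**Claim 2.** *If $v\in U$, $v\notin Y$ and $G[Y]$ is $d$-rigid, then $Y$ is a clique.*

Let $C$ be the vertex set of the component of $G-Y$ containing $v$, and let $S\subseteq Y$ be its set of outside neighbours. By $(*)$, $S$ is a clique. The graph $G[C\cup S]$ contains the neighbourhood of $v$, so it is not complete. Hence it is not globally rigid.

Take a generic realization $p$ of $G$, and a realization $p'$ of $G[C\cup S]$ that is equivalent but not congruent to the restriction of $p$. Since $S$ is a clique, after applying an isometry we may assume that $p'=p$ on $S$. Extend $p'$ by setting $p'=p$ on $V\setminus C$.

This shows that $G$ remains not globally rigid when all edges inside $V\setminus C$ are added. By maximality, $V\setminus C$ is a clique. It contains $Y$, which proves the claim.

**The count.** Let $\mathcal B$ be the family of bodies of $G$. Put $N=|\mathcal B|-1$ and $P=P(\mathcal B)$, and let $F$ be the set of edges in no body. Every simplicial vertex lies in exactly one body, and every edge of $F$ has both ends in $U$.

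Lemma 9, with $k=1$ and $F_0=\emptyset$, gives $N\ge1$ and $|F|\le q^2N$. Lemma 7 with $\mu=d$ gives
$$dN-P\le\frac{d^2N+4|F|}{12q^2}\le\frac{65}{192}N<\frac5{14}N,\tag{12}$$
where we used $d^2\le q^2/16$.

Fix $v\in U$, and consider the cliques $X\setminus\{v\}$ for $X\in\mathcal B$. If a union of two or more of them were $d$-rigid, it would span a clique by Claim 2. That clique would share at least $d$ vertices with two distinct bodies, contrary to (C1). So Lemma 8 applies and gives
$$P-\max\{m(v)-1,0\}\le\Big(d-\frac12\Big)N-\frac12.\tag{13}$$
By (12) and (13),
$$m(v)-1>N/7\qquad\text{for every }v\in U.\tag{14}$$
In particular, $P=\sum_{v\in U}(m(v)-1)$.

Every body $X$ contains at least $d+1$ vertices of $U$. Indeed, either $X\subseteq U$, or $X\cap U$ separates $X\setminus U$ from $V\setminus X$. There are at least two bodies, so (C1) implies that $U$ is not a clique.

Two non-adjacent vertices of $U$ lie in no common body. One of them therefore has $m(v)\le(N+1)/2$. Substituting this into (13) gives
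$$P\le dN-1.\tag{15}$$

By (14) and (15), $|U|<7d$. Hence $4|F|\le2|U|^2<98d^2$. Counting incidences between $U$ and the bodies gives $P\ge(d+1)(N+1)-|U|$. Together with (15), this yields $N<|U|<7d$.

Substituting these bounds into the first inequality of (12), we obtain
$$1\le dN-P<\frac{7d^3+98d^2}{12d^2(d+2)^2}<1,$$
a contradiction. ∎

## 6. What remains open

For $d\ge3$, the limiting threshold for $d$-rigidity as $\delta\to\infty$ lies between $d-1$ and $d-\frac12$. Theorem 1 shows that the lower value is correct in the plane. I expect it to be correct in every dimension, but have not proved this. It is also natural to ask whether minimum degree $d(d+1)$ suffices in Theorem 2, as it does for $d=2$.
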